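\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dfGC}{\mathsf{dfGC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\id}{\mathrm{id}}

\title{The cohomology of graph complexes\\ and highly connected graphs}
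\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgushev and Rogers expressed the cohomology of the full directed graph complex in terms of graphs without cut vertices, and Willwacher showed that triconnected graphs suffice. We extend these reductions to separations of all orders. For every $k$ and every $\ve>0$, the subcomplex spanned by cyclically $k$-connected expanders computes the graph cohomology in large loop order $g$ up to an error of dimension at most $(\ve g)^g$. The expansion constant depends only on $\ve$. By Borinsky's lower bound, it follows that almost all graph cohomology is carried by expanders of large girth. We also show that the error term cannot be removed for any $k\ge4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's graph complexes $\GC_d$ appear in deformation quantization \cite{K-conj}, \cite{Thomas} and in the topology of moduli spaces of curves \cite{CGP}. Their cohomology is largely unknown, and one would like to know which graphs are needed to compute it.

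For even $d$, Dolgushev and Rogers \cite[Theorems 3.1 and 3.7]{DR} proved that the natural map
\begin{equation}\label{Psi}
\Psi:\ \bs^{-d}\widehat S\Big(\bs^d\,\GC_{1ve,d}\ \oplus\ \bigoplus_{m\ge0}\bs^d\,\bbK v_{4m+1-d}\Big)\ \to\ \dfGC_d
\end{equation}
to the full directed graph complex is a quasi-isomorphism. Here $\GC_{1ve,d}\subset\GC_d$ is spanned by the graphs without cut vertices, and $v_{4m+1-d}$ is sent to the polygon with $4m+1$ edges. The removal of cut vertices goes back to Conant, Gerlits and Vogtmann \cite{CGV}; see also \cite[Appendix F]{Thomas}. Willwacher and \v{Z}ivkovi\'c \cite{WZ} removed multiple edges. The strongest reduction of this kind is Willwacher's theorem \cite{Tri} that triconnected graphs suffice. Br\"uck \cite{Bruck} recently proved a counterpart of these results for Outer space.

The sequence stops there. Willwacher notes that the complexes of more highly connected graphs are far from quasi-isomorphic to $\GC_d$, and Br\"uck points out a basic obstacle: three edges cut off any trivalent vertex. We avoid this obstacle by using \emph{cyclic} connectivity \cite{Oxley}, which only sees separations with a cycle on each side.

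For a set $A$ of edges of a graph, let $b(A)$ be the number of vertices shared by $A$ and its complement. Let $\mu(A)$ be the smaller of the loop orders of these two subgraphs. We call the graph \emph{$(k,\de)$-connected} if
\begin{equation}\label{kd}
b(A)\ \ge\ \max\{k,\ \de\,\mu(A)\}\qquad\text{whenever }\mu(A)\ge1 .
\end{equation}
Such graphs span a subcomplex $\GC_d(k,\de)\subset\GC_d$. For $(k,\de)=(2,0)$ it is $\GC_{1ve,d}$, and for $(k,\de)=(3,0)$ it is the triconnected complex. In loop order $g\ge k$, a $(k,\de)$-connected graph has girth at least $k$. If $\de>0$, it is an expander.

Our main result, Theorem \ref{thm:main}, says that for every $\ve>0$ there is $\de>0$ such that, for all $k$ and $d$ and all large loop orders $g$,
$$
\dim H\big(\GC_d^g\big/\GC_d^g(k,\de)\big)\ \le\ (\ve g)^g .
$$
It has the following consequences.

\begin{cor}\label{cor:dfGC}
For every $\ve>0$ there is $\de>0$ with the following property. For every even $d$ and every $k\ge2$ there are graded subspaces $R^g\subset\GC^g_{1ve,d}$, with $\dim R^g\le(\ve g)^g$ for all large $g$, such that $\Psi$ restricts to a quasi-isomorphism
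$$
\bs^{-d}\widehat S\Big(\bs^d\big(\GC_d(k,\de)\oplus\textstyle\prod_g R^g\big)\ \oplus\ \displaystyle\bigoplus_{m\ge0}\bs^d\,\bbK v_{4m+1-d}\Big)\ \to\ \dfGC_d .
$$
\end{cor}

\begin{cor}\label{cor:almost}
For every $\eta>0$ there is $\de>0$ such that, for all $d$, all $k\ge 2$ and all large even $g$, the kernel and the cokernel of
$$
H\big(\GC_d^g(k,\de)\big)\to H(\GC_d^g)
$$
have dimension at most $\eta^g\dim H(\GC^g_d)$. The same holds for all large $g$, even or odd, if both complexes are summed over the loop orders $\le g$.
\end{cor}

One would of course prefer an exact quasi-isomorphism. Proposition \ref{prop:sharp} shows that this is false for every $k\ge4$. Remark \ref{rem:open} lists what we do not settle.

\subsection{Organization of the paper}
Section \ref{sec:GC} introduces the complexes. In Section \ref{sec:main} we state the main theorem, prove the corollaries, and reduce the theorem to three propositions. The first, proved in Section \ref{sec:marked}, bounds the error by the homology of certain posets attached to individual graphs. The second, proved in Section \ref{sec:posets}, shows that these posets are contractible unless the graph has a special form. The third, proved in Appendix \ref{app:count}, shows that graphs of these forms are rare. Appendix \ref{app:aux} treats an auxiliary complex.

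\subsection{Notational conventions}
The field $\bbK$ has characteristic zero. As in \cite{DR}, $\bs$ is the degree shift and $\widehat S(V)=\prod_{n\ge1}S^n(V)$. We write $\dim H(C)$ for the total dimension of the (co)homology of $C$. The iterated logarithm $\log^*g$ is the number of times $\log$ must be applied to $g$ to reach a number $\le1$.

Graphs are finite, may have loops and multiple edges, and are counted up to isomorphism. A set $A$ of edges is identified with the subgraph it forms, and $\bar A$ is its complement in the edge set $E$. We say that $A$ \emph{cuts} $X\subset E$ if both $A$ and $\bar A$ meet $X$.

A finite poset is identified with its order complex. The reduced homology $\tH$ of the empty poset is $\bbK$ in degree $-1$. We often use that order-preserving maps $f\le f'$ are homotopic.

\section{The complex $\GC_d$ and its subcomplexes $\GC_d(k,\de)$}\label{sec:GC}

Fix integers $d$ and $g\ge2$. Let $\cG_g$ be the set of connected graphs of loop order (first Betti number) $g$ with all valencies $\ge3$. They have at most $2g-2$ vertices and between $g$ and $3g-3$ edges. Let $\cG'_g$ be the analogous set with valencies $\ge2$. Each graph in $\cG_g'$ is a subdivision of a unique graph in $\cG_g$.

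Put $\mathrm{or}(\G)=\det(\bbK^E)\otimes\det H_1(\G)^{\otimes d}$. The chain complex
$$
\sG_g=\bigoplus_{\G\in\cG_g}\mathrm{or}(\G)_{\mathrm{Aut}(\G)}
$$
is graded by the number of edges. Its differential $\pa$ is the alternating sum of the contractions of the non-loop edges. The loop order $g$ part $\GC^g_d$ of Kontsevich's complex $\GC_d=\prod_g\GC_d^g$ is the dual of $\sG_g$, with graphs having $r$ edges placed in degree $r-dg$. See \cite{CV} for the comparison with other orientation conventions.

For $A\subset E$, let $n(A)$ be the first Betti number of $A$, and let $b(A)$ be the number of vertices incident with both $A$ and $\bar A$. Thus $\mu(A)=\min\{n(A),n(\bar A)\}$. The function $n$ is monotone and supermodular, and it grows by at most $1$ when an edge is added. The function $b$ is submodular, as one checks vertex by vertex, and $b(A)=b(\bar A)$. Hence
\begin{equation}\label{posi}
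b(A\sm C)+b(C\sm A)\le b(A)+b(C),
\end{equation}
and $b(A\cap C)\le b(A)+b(C)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] If a non-loop edge $e$ is contracted and $A$ is replaced by $A\sm\{e\}$, then $n(A)$ and $n(\bar A)$ do not decrease, and $b(A)$ does not increase.
\item[(ii)] If $\G\in\cG_g$, then $|A|\le 3n(A)+3b(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
On each side, the contraction is a homotopy equivalence or identifies at most two vertices. If the new vertex is incident with both sides, then so was an end of $e$. This gives (i). For (ii), the subgraph $A$ has at most $b(A)+2|A|/3$ vertices, and $n(A)$ is at least $|A|$ minus this number.
\end{proof}

\begin{defi}
Fix an integer $k\ge2$ and a real number $\de\ge0$. A \emph{weak cut} is a set $A\subset E$ with $\mu(A)\ge1$ and $b(A)<\max\{k,\de\mu(A)\}$. We denote by $\cB_g\subset\cG_g$ and $\cB'_g\subset\cG'_g$ the sets of graphs that have a weak cut. The other graphs are called \emph{$(k,\de)$-connected}.
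\end{defi}

The complement of a weak cut is a weak cut. By Lemma \ref{lem:basic}(i), $\cB_g$ spans a subcomplex $\sB_g\subset\sG_g$. Its annihilator $\GC^g_d(k,\de)$ is the subcomplex spanned by the $(k,\de)$-connected graphs, and $\GC_d^g/\GC_d^g(k,\de)$ is dual to $\sB_g$.

\begin{remark}\label{rem:meaning}
Let $\G\in\cG_g$ with $g\ge3$. If a forest $A\subset E$ has a vertex not incident with $\bar A$, then it has at least three leaves, so $b(A)\ge3$. It follows that $\G$ is $(2,0)$-connected exactly when it has no loops and no cut vertices. Likewise, it is $(3,0)$-connected exactly when it is simple and triconnected.

If $g\ge k$, every cycle of length $<k$ is a weak cut. If $\G$ is $(k,\de)$-connected and $\de\le1$, then Lemma \ref{lem:basic}(ii) gives
$$
b(A)\ge\tfrac{\de}{6}\min\{|A|,|\bar A|\}\qquad\text{for all }A\subset E .
$$
Since $b(A)\le 2\min\{|A|,|\bar A|\}$ in any graph, the linear growth required in \eqref{kd} is the fastest possible.
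\end{remark}

\section{The main theorem and the outline of the proof}\label{sec:main}

\begin{thm}\label{thm:main}
For every $\ve>0$ there are $\de_0>0$ and $g_0$ such that
$$
\dim H\big(\GC_d^g\big/\GC_d^g(k,\de)\big)\ \le\ (\ve g)^g
$$
for all integers $d$, all $g\ge g_0$, all $0\le\de\le\de_0$ and all $2\le k\le\de_0\log^*g$.
\end{thm}

The bound does not follow from counting the discarded graphs. Already the trivalent graphs containing a triangle number more than $(g/2)^g$ for large $g$, as one sees from \cite{Bollobas} by replacing a vertex with a triangle.

\subsection{Theorem \ref{thm:main} implies the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:dfGC}]
Take $\de=\de_0$. We have $\GC^g_d(k,\de)\subset\GC^g_{1ve,d}\subset\GC^g_d$, and the second inclusion is a quasi-isomorphism \cite{DR}. Choose homogeneous cocycles representing a basis of the cohomology of $\GC^g_{1ve,d}/\GC^g_d(k,\de)$, and let $R^g$ be spanned by homogeneous lifts of them. Then $\GC_d^g(k,\de)\oplus R^g$ is a quasi-isomorphic subcomplex of $\GC^g_{1ve,d}$, and Theorem \ref{thm:main} bounds $\dim R^g$.

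The source of \eqref{Psi} is a product of finite dimensional pieces, indexed by the numbers of vertices and edges. So, by the K\"unneth theorem, replacing $\GC_{1ve,d}$ by this subcomplex does not change its cohomology. It remains to use that \eqref{Psi} is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
The dimensions of the kernel and the cokernel add up to the left side in Theorem \ref{thm:main}. Borinsky \cite[Theorems 1.2 and 1.4]{Borinsky} proved that $\dim H(\GC_d^g)>(Cg)^g$ for every $0<C<(2\pi e)^{-1}$, both parities of $d$, and all large even $g$. We may take $C=1/20$. Summed over the loop orders $\le g$, the dimension then exceeds $(g/21)^g$ for all large $g$. Both statements follow with $\ve=\eta/22$.
\end{proof}

\subsection{The error term cannot be removed}

For $\de=0$, $k\le3$ and $g\ge 3$ the error vanishes, by Remark \ref{rem:meaning} and \cite{DR}, \cite{WZ}, \cite{Tri}. This is the last value of $k$ for which it does.

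\begin{prop}\label{prop:sharp}
Let $k\ge4$ and $\de\ge0$. The map $H(\GC^g_d(k,\de))\to H(\GC_d^g)$ is not surjective in each of these cases:
\begin{enumerate}
\item[(i)] $d$ is even and $g\ge5$ is odd;
\item[(ii)] $d$ is odd and $g=4$;
\item[(iii)] $d$ is odd, $k\ge6$ and $g\ge6$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to find a cycle in $\sB_g$ that is not a boundary in $\sG_g$. In case (i), the wheel with $g$ spokes is a cycle of $\sG_g$ with nonzero homology class \cite[Section 9]{Thomas}. Any of its triangles is a weak cut.

For odd $d$, the top degree cycles of $\sG_g$ are the functionals on oriented trivalent graphs that satisfy the IHX relation, and there are no boundaries in this degree. The coefficient of $N^{g+1}$ in the $\mathfrak{sl}_N$ weight system is such a functional. It vanishes on nonplanar graphs and is nonzero on $2$-connected planar ones \cite{BN}. By Euler's formula, a planar trivalent graph has a cycle of length $\le5$, and of length $\le3$ if $g=4$. This cycle is a weak cut in cases (iii) and (ii), respectively.
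\end{proof}

\begin{remark}\label{rem:open}
We do not know the true size of the error. Nor do we know whether $\log^*g$ in Theorem \ref{thm:main} can be enlarged; the girth of a graph in $\cG_g$ is $O(\log g)$, so nothing beyond that order is possible. For odd $g$, the lower bound in \cite{Borinsky} is only $(Cg)^{g/2}$. This is why Corollary \ref{cor:almost} makes no statement about a single odd loop order.
\end{remark}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:outline}

Let $M\ge4$ and $h\ge2$ be integers, to be chosen below, and put
\begin{equation}\label{constants}
K=168\cdot6^hM,\qquad \de_0=\frac1{4\cdot3^hMK}.
\end{equation}
From now on $\de\le\de_0$ and $k\le\de_0\log^*g$. In particular, every weak cut $A$ has $b(A)\le\de_0g$.

\begin{defi}
Let $\G\in\cG'_g$. A \emph{room} is a set $X\subset E$ with
$$
\rho(X):=n(X)-Kb(X)\ \ge\ g/M .
$$
A set is \emph{large} if it contains a room. The poset $P(\G)$ consists of the nonempty families $\pi$ of pairwise disjoint large sets for which some weak cut cuts no member of $\pi$. We put $\pi\le\pi'$ if every member of $\pi$ is contained in a member of $\pi'$.
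\end{defi}

By supermodularity of $n$, there are at most $M$ pairwise disjoint large sets. We call a graph \emph{$(q,t)$-fragmented} if it has pairwise disjoint edge sets $X_i$ with all $n(X_i)\le q$ and $\sum_i n(X_i)\ge t$.

\begin{prop}\label{prop:marked}
We have $\displaystyle\dim H(\sB_g)\le 8^g\sum_{\G\in\cB_g}\dim\tH(P(\G))$.
\end{prop}

\begin{prop}\label{prop:posets}
Every $\G\in\cB_g$ satisfies $\dim\tH(P(\G))\le(2M+1)^{7g}$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] more than $g/(8KM)$ edges of $\G$ lie on cycles of length $\le6Kk$;
\item[(b)] $\G$ is $\big(3g/2^h,\ g/(24M)\big)$-fragmented;
\item[(c)] $\G$ is $(2g/M,\ g/4)$-fragmented, and
$$\dim\tH(P(\G))\le(M+1)(2M+1)^{2\cdot3^h+g/M};$$
\item[(d)] $P(\G)$ is contractible.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:count}
\begin{enumerate}
\item[(i)] There is an absolute constant $c$ such that, for $1\le q\le g$, at most $(cg)^g(q/g)^t$ graphs in $\cG_g$ are $(q,t)$-fragmented.
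\item[(ii)] Let $\beta,\eta>0$. For all large $g$, at most $(\eta g)^g$ graphs in $\cG_g$ have more than $\beta g$ edges on cycles of length $\le\frac14\log^*g$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First choose $M$, put $\Lambda=(2M+1)^7$, and then choose $h$, so that
$$
16c\,(2/M)^{1/4}\le\ve/2,\qquad 8\Lambda c\,(3/2^h)^{1/(24M)}\le\ve/2 .
$$
Split the sum in Proposition \ref{prop:marked} according to Proposition \ref{prop:posets}. Case (d) contributes nothing. We claim that, for large $g$, each of the other cases contributes at most $(\ve g/2)^g$, including the factor $8^g$.

In case (a), note that $6Kk\le\frac14\log^*g$, and apply Proposition \ref{prop:count}(ii) with $\eta=\ve/(16\Lambda)$. In case (b), apply Proposition \ref{prop:count}(i) and the choice of $h$. In case (c), we have $(2M+1)^{1/M}<2$, so $\dim\tH(P(\G))\le2^g$ for large $g$. Then apply Proposition \ref{prop:count}(i) and the choice of $M$.

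Hence $\dim H(\sB_g)\le3(\ve g/2)^g\le(\ve g)^g$.
\end{proof}

\section{The complex of marked graphs}\label{sec:marked}

In this section we prove Proposition \ref{prop:marked}. The idea is that a marked room can be varied without destroying a weak cut that does not cut it, and these variations form an acyclic complex.

\subsection{Two homotopy equivalences}

Let $P^\circ(\G)\subset P(\G)$ consist of the families all of whose members are rooms.

\begin{lem}\label{lem:core}
The inclusion $P^\circ(\G)\subset P(\G)$ is a homotopy equivalence.
\end{lem}
\begin{proof}
The function $\rho$ is supermodular. So among the subsets of $X$ that maximize $\rho$ there is a smallest one, $X^\circ$. If $X\subset Y$, then
$$
\rho(X^\circ\cap Y^\circ)\ge\rho(X^\circ)+\rho(Y^\circ)-\rho(X^\circ\cup Y^\circ)\ge\rho(X^\circ),
$$
so $X^\circ\subset Y^\circ$. If $X$ is large, then $X^\circ$ is a room. Replacing each member $X$ by $X^\circ$ is thus an order-preserving map $P(\G)\to P^\circ(\G)$ that is $\le\id$. It is a homotopy inverse of the inclusion.
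\end{proof}

Let $C\subset E$ be nonempty. A \emph{rounding along $C$} is a monotone map $r:2^E\to2^E$ such that
\begin{itemize}
\item $r(A)$ is $A\cup C$ or $A\sm C$, and $r(A)=A$ if $A$ does not cut $C$;
\item $r(\bar A)=\overline{r(A)}$;
\item $r$ sends large sets to large sets and weak cuts to weak cuts.
\end{itemize}

\begin{lem}\label{lem:round}
Let $C_1,\dots,C_m$ be pairwise disjoint sets, each admitting a rounding. Let $P_*\subset P(\G)$ consist of the families whose members cut no $C_i$. Then the inclusion $P_*\subset P(\G)$ is a homotopy equivalence. Moreover, for every $\pi\in P_*$ there is a weak cut that cuts no member of $\pi$ and no $C_i$.
\end{lem}
\begin{proof}
A rounding $r$ is monotone and commutes with complements, so it preserves disjointness. For the same reason, if $A$ does not cut $X$, then $r(A)$ does not cut $r(X)$. Hence $r$ induces an order-preserving map of $P(\G)$ to itself.

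The set $X\cap r(X)$ equals $X$ or $r(X)$, so it is large if $X$ is. Therefore $X\mapsto X\cap r(X)$ also induces such a map, and this map is both $\le\id$ and $\le r$. So $r$ is homotopic to the identity.

The composite of the roundings along $C_1,\dots,C_m$ is thus a retraction onto $P_*$ that is homotopic to the identity. Applying this composite to a weak cut gives the last statement.
\end{proof}

\subsection{Bivalent vertices}

Let $\G'\in\cG'_g$ be a subdivision of $\G\in\cG_g$. Let $C$ be the set of segments of one edge of $\G$, and choose $e\in C$. Put $r(A)=A\cup C$ if $e\in A$, and $r(A)=A\sm C$ otherwise. Contracting the segments in $C\sm\{e\}$ and using Lemma \ref{lem:basic}(i), we see that $r$ does not decrease $n$ on either side and does not increase $b$. So $r$ is a rounding.

It follows that $\G'\in\cB'_g$ if and only if $\G\in\cB_g$. It also follows that the poset $P_*$ for the subdivided edges is $P(\G)$. Lemmas \ref{lem:core} and \ref{lem:round} now give
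\begin{equation}\label{subdiv}
P^\circ(\G')\simeq P(\G).
\end{equation}

Let $\sB'_g$ be the chain complex spanned by $\cB'_g$. The inclusion $\sB_g\subset\sB'_g$ is a quasi-isomorphism, by the usual argument. Indeed, filter by the number of edges of the unsubdivided graph. In the associated graded, each such edge contributes a tensor factor
$$
\bbK\xleftarrow{\ 0\ }\bbK\xleftarrow{\ 1\ }\bbK\xleftarrow{\ 0\ }\bbK\xleftarrow{\ 1\ }\cdots,
$$
indexed by the number of segments. Its homology is spanned by the first term.

\subsection{The end of the proof of Proposition \ref{prop:marked}}

By Lemma \ref{lem:basic}(i), contracting an edge $e$ sends rooms to rooms and weak cuts to weak cuts. It thus induces an order-preserving map $P^\circ(\G)\to P^\circ(\G/e)$, and successive contractions commute. We may therefore form the chain complex
$$
\sT=\bigoplus_{\G\in\cB'_g}\Big(\mathrm{or}(\G)\otimes\widetilde C\big(P^\circ(\G)\big)\Big)_{\mathrm{Aut}(\G)},
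$$
where $\widetilde C$ denotes augmented normalized chains. A generator is an oriented graph with a chain $\pi_1<\dots<\pi_\ell$, where $\ell\ge0$. It has degree $|E|+\ell$. The differential contracts an edge or omits a term of the chain. The generators with $\ell=0$ span the subcomplex $\sB'_g$.

Since $\sT$ is finite dimensional in each degree, all the spectral sequences below converge. We also use freely that coinvariants of finite groups commute with homology.

\begin{claim}\label{cl:acyclic}
The quotient $\sT/\sB'_g$ is acyclic.
\end{claim}
\begin{proof}
Filter by $\ell$, so that only the contractions remain. They preserve the number of members of $\pi_1$. So it suffices to treat the complex in which these members are numbered. Let $X$ be the first member. No member of any $\pi_i$ cuts $X$. Also $\bar X\ne\emptyset$, because some weak cut does not cut $X$.

Filter again, by the number of edges plus the number of vertices of the subgraph $\bar X$. Call the vertices of $\bar X$ \emph{external}. The remaining differential contracts those non-loop edges of $X$ that have at least one non-external end. It preserves the following data:
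\begin{itemize}
\item the graph $\bar X$;
\item for each member of each $\pi_i$, its intersection with $\bar X$ and whether it contains $X$;
\item for each connected component $X_j$ of $X$, its set $I_j$ of external vertices and its loop order $m_j$.
\end{itemize}
Each $I_j$ is nonempty, because $\G$ is connected.

Suppose that $A$ does not cut $X$. Then $n(A)$, $n(\bar A)$ and $b(A)$ are determined by these data, by $A\cap\bar X$, and by whether $A\supset X$. This applies to the members of the $\pi_i$, and to any weak cut that cuts no member of $\pi_\ell$. So we obtain another generator if we replace $X_j$ by \emph{any} connected graph with at least one edge, loop order $m_j$, external vertices $I_j$, and all other valencies $\ge2$.

Consequently, up to shifts, the associated graded is a direct sum of complexes $\bigotimes_j\sC(I_j,m_j)$, each twisted by a sign character and taken modulo the finite automorphism group of the data. Here $\sC(I,m)$ is the complex of Appendix \ref{app:aux}. Since $X$ is a room, some $m_j$ is positive. The corresponding factor is acyclic by Lemma \ref{lem:aux}.
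\end{proof}

Thus $H(\sT)\cong H(\sB_g)$, and this vanishes in degrees above $3g-3$. Filtering $\sT$ by the number of edges, we get
$$
\dim H(\sB_g)\le\sum_{\G'}\dim\tH\big(P^\circ(\G')\big),
$$
where $\G'$ runs over the graphs in $\cB'_g$ with at most $3g-3$ edges. A graph with $r$ edges has at most $\binom{3g}{r}\le8^g$ such subdivisions. Together with \eqref{subdiv}, this proves Proposition \ref{prop:marked}. \qed

\section{Analyzing the posets $P(\G)$}\label{sec:posets}

In this section we prove Proposition \ref{prop:posets}. We fix $\G\in\cB_g$.

\subsection{A bound for the Betti numbers}

\begin{lem}\label{lem:betti}
Partition $E$ into $N$ nonempty sets, called atoms. Let $P_*\subset P(\G)$ consist of the families whose members are unions of atoms. Then
$$
\dim\tH(P_*)\le(M+1)(2M+1)^{2N}.
$$
\end{lem}
\begin{proof}
Let $Q$ be the poset of all nonempty families of pairwise disjoint large unions of atoms. Then $P_*$ is closed downwards in $Q$. Add its elements one by one along a linear extension. Adding $\pi$ attaches a cone over $Q_{<\pi}$, so
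$$
\dim\tH(P_*)\le1+\sum_{\pi\in Q}\dim\tH(Q_{<\pi}).
$$

Assign two coordinates of $\bbR^{2N}$ to each atom. For $\pi\in Q$, let $V_\pi$ be the subspace where, for each member of $\pi$, all coordinates belonging to that member are equal. Unions of large sets are large. So $Q$ is the intersection poset of the arrangement $\{V_\pi\}$, ordered by reverse inclusion. Put $V=\bigcup_\pi V_\pi$.

By the Goresky--MacPherson formula \cite{GM}, in the form proved in \cite{ZZ}, the one-point compactification of $V$ is homotopy equivalent to $\bigvee_{\pi}Q_{<\pi}*S^{\dim V_\pi}$. So the sum above equals $\dim H_c(V)$. We bound this number by a simplicial resolution in the style of Vassiliev \cite{Vassiliev}.

Call $a\in\bbR$ \emph{heavy} for $u\in\bbR^{2N}$ if the atoms on which both coordinates of $u$ equal $a$ form a large set. There are at most $M$ heavy values, and $u\in V$ exactly when there is at least one. Let $\widetilde V$ be the space of pairs $(u,\nu)$, where $\nu$ is a probability measure on the heavy values of $u$, with the weak topology. The projection $\widetilde V\to V$ is proper and its fibers are simplices. So $H_c(V)\cong H_c(\widetilde V)$.

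The support $a_1<\dots<a_p$ of $\nu$ divides $\bbR$ into $p$ points and $p+1$ open intervals. Partition $\widetilde V$ according to $p$ and to the piece in which each coordinate of $u$ lies. Each nonempty part is the product of a relatively open convex cone and an open simplex, so it is an open cell. If the cells are listed first by $p$ and then by dimension, the successive unions are closed. Hence $\dim H_c(\widetilde V)$ is at most the number of cells, which is at most $M(2M+1)^{2N}$.
\end{proof}

Taking the single edges as atoms gives the first statement of Proposition \ref{prop:posets}.

\subsection{Clusters}

Let $U$ be the set of edges that lie on cycles of length $\le6Kk$. We may assume that (a) fails, so $|U|\le g/(8KM)$. Put
$$
\phi(X)=Kb(X)+|X| .
$$

\begin{claim}\label{cl:remove}
Let $C\subset\bar U$ and $A\subset E$ satisfy $\phi(C\sm A)\ge\phi(C)$. If $A$ is a room, then so is $A\sm C$. If $A$ is a weak cut, then so is $A\sm C$.
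\end{claim}
\begin{proof}
Put $D=A\cap C$. The hypothesis and \eqref{posi} give
\begin{equation}\label{gain}
Kb(A\sm C)\le Kb(A)-|D| .
\end{equation}
Also $n(A\sm C)\ge n(A)-|D|$, so $\rho(A\sm C)\ge\rho(A)$. This settles the case of a room.

Let $A$ be a weak cut. If $b(A)<\de\mu(A)$, then \eqref{gain} and $\de\le1/K$ give
$$
0\le b(A\sm C)<\de\big(\mu(A)-|D|\big)\le\de\mu(A\sm C),
$$
so $A\sm C$ is a weak cut.

If $b(A)<k$, then \eqref{gain} gives $b(A\sm C)<k$ and $|D|<Kk$. We only need to see that $A\sm C$ contains a cycle. Suppose not. Then $n(A)\le|D|<Kk$, and so $|A|\le6Kk$ by Lemma \ref{lem:basic}(ii). But $A$ contains a cycle. This cycle lies in $U$, hence in $A\sm C$, a contradiction.
\end{proof}

A \emph{cluster} is a nonempty set $C\subset\bar U$ such that $\phi(C')\ge\phi(C)$ for all $C'\subset C$ with $|C'|\ge|C|/2$. A cluster selects one side of each separation, much as a tangle does \cite{RS}.

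\begin{claim}\label{cl:majority}
Every cluster $C$ admits a rounding.
\end{claim}
\begin{proof}
Choose $e\in C$. Call $A$ \emph{minor} if $|A\cap C|<|C|/2$, or if $|A\cap C|=|C|/2$ and $e\notin A$. Subsets of minor sets are minor, and exactly one of $A$ and $\bar A$ is minor. Put $r(A)=A\sm C$ if $A$ is minor, and $r(A)=A\cup C$ otherwise.

Claim \ref{cl:remove} applies to every minor set. So $r$ preserves minor weak cuts, and by taking complements it preserves all weak cuts. For a minor large set, apply Claim \ref{cl:remove} to a room inside it. The other large sets only grow.
\end{proof}

The next claim is a variant of the trimming procedure used for expander decompositions \cite{SW}.

\begin{claim}\label{cl:decomp}
The set $\bar U$ can be partitioned into at most $3^h$ sets $X_i$ with $\sum_i b(X_i)\le g/(24M)$, each of which is a cluster or has at most $3g/2^h$ edges.
\end{claim}
\begin{proof}
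Let $X\subset\bar U$ be nonempty, and put $Y_0=X$. As long as $Y_i$ is not a cluster and $|Y_i|\ge|X|/2$, choose $Y_{i+1}\subset Y_i$ with $|Y_{i+1}|\ge|Y_i|/2$ and $\phi(Y_{i+1})<\phi(Y_i)$. Then $b(Y_i)\le b(X)+3g/K$ for all $i$.

Let $Y_j$ be the last set. If $|Y_j|\ge|X|/2$, split $X$ into the cluster $Y_j$ and $X\sm Y_j$. Otherwise split it into $X\sm Y_{j-1}$, $Y_{j-1}\sm Y_j$ and $Y_j$. In both cases, each part is a cluster or has at most $|X|/2$ edges. By \eqref{posi}, each part has $b\le2b(X)+6g/K$.

Start from $\bar U$, for which $b(\bar U)\le2|U|\le g/K$. Repeat this step $h$ times, each time on the nonempty parts that are not clusters. The quantity $b+6g/K$ at most doubles in each step. We end with at most $3^h$ parts, each with $b\le7\cdot2^hg/K$. By \eqref{constants}, the sum is at most $g/(24M)$.
\end{proof}

\subsection{The end of the proof of Proposition \ref{prop:posets}}

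Fix a partition as in Claim \ref{cl:decomp}. From now on, ``cluster'' means a cluster of this partition.

Suppose that the other parts contain more than $g/(4M)$ edges in total. By Lemma \ref{lem:basic}(ii), their loop orders add up to at least
$$
\frac g{12M}-\frac g{24M}=\frac g{24M},
$$
so (b) holds. We may therefore assume that the set $Z$ of edges outside the clusters satisfies
$$
|Z|\le|U|+\frac g{4M}\le\frac g{2M}.
$$
Take as atoms the clusters and the single edges of $Z$. Let $P_*\subset P(\G)$ be the corresponding subposet. By Claim \ref{cl:majority} and Lemma \ref{lem:round}, the inclusion $P_*\subset P(\G)$ is a homotopy equivalence.

\medskip\noindent
{\bf Case 1:} \emph{every cluster $C$ has $n(C)<2g/M$.} Since $|E|\ge g$, the loop orders of the clusters add up to at least
$$
\frac13\Big(g-\frac g{2M}\Big)-\frac g{24M}\ge\frac g4 .
$$
There are at most $3^h+g/(2M)$ atoms, so Lemma \ref{lem:betti} gives (c).

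\medskip\noindent
{\bf Case 2:} \emph{some cluster $C$ has $n(C)\ge2g/M$.} We show that $P(\G)$ is contractible.

Call a weak cut \emph{straight} if it cuts no cluster. Straight weak cuts exist, since we can round any weak cut. Let $X$ be the union of the clusters that lie in every straight weak cut containing $C$. No straight weak cut cuts $X$.

For each cluster outside $X$, choose a straight weak cut that contains $X$ and misses that cluster. Let $X^+$ be the intersection of these cuts with $\bar U$. Then $X\subset X^+\subset X\cup Z$, and
$$
b(X^+)\le3^h\de_0g+2|U|\le\frac g{2MK}.
$$
Choose $W$ minimizing $\phi$ among the sets with $X\subset W\subset X^+$. Then
$$
Kb(W)\le Kb(X^+)+|Z|\le g/M,\qquad n(W)\ge n(C)\ge2g/M,
$$
so $W$ is a room.

If $A$ is disjoint from $X$, then $\phi(W\sm A)\ge\phi(W)$ by the choice of $W$. So Claim \ref{cl:remove} shows that, for sets $A$ disjoint from $X$, passing from $A$ to $A\sm W$ preserves rooms, large sets and weak cuts. In particular, some weak cut is disjoint from $W$, and thus $\{W\}\in P(\G)$.

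For $\pi\in P_*$, define $f(\pi)$ by replacing each member $Y$ disjoint from $X$ with $Y\sm W$. Define $f'(\pi)$ from $f(\pi)$ by merging $W$ and all members that meet it into one set. Both are families of pairwise disjoint large sets, and both depend monotonically on $\pi$.

By Lemma \ref{lem:round}, some straight weak cut $A$ cuts no member of $\pi$. After passing to the complement, we may assume that $A$ is disjoint from $X$. Then all members of $\pi$ that meet $X$ lie in $\bar A$. So the weak cut $A\sm W$ cuts no member of $f(\pi)$ or $f'(\pi)$. Hence $f$ and $f'$ take values in $P(\G)$, and
$$
\pi\ \ge\ f(\pi)\ \le\ f'(\pi)\ \ge\ \{W\}.
$$
The homotopy equivalence $P_*\subset P(\G)$ is therefore homotopic to a constant map. This gives (d), and Proposition \ref{prop:posets} is proved. \qed

\appendix

\section{Homology of an auxiliary complex}\label{app:aux}

Let $I$ be a nonempty finite set and $m\ge0$. The complex $\sC(I,m)$ is spanned by oriented connected graphs of loop order $m$, with at least one edge and with distinct \emph{external} vertices labeled by $I$. All other vertices are \emph{internal} and have valency $\ge2$. The differential contracts the non-loop edges that have at least one internal end.

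The following lemma is a version of the computation of the cohomology of Kontsevich's graph operad \cite{K-motives}, \cite{LV}. We include the short proof.

\begin{lem}\label{lem:aux}
If $m\ge1$, then $\sC(I,m)$ is acyclic.
\end{lem}
\begin{proof}
We use induction on $|I|$. Choose $v\in I$. Let $\sC_v$ be the subcomplex spanned by the graphs in which $v$ is univalent and adjacent to another external vertex. It is zero if $|I|=1$. Otherwise it is a sum of shifted copies of $\sC(I\sm\{v\},m)$. In both cases it is acyclic.

For a graph $\G$, define $s\G$ by making the vertex $v$ internal and attaching to it a new external vertex labeled $v$. The new edge comes first in the orientation. In $\pa s\G$, contracting the new edge gives $\G$. The edges that were contractible in $\G$ give $-s\pa\G$. The remaining terms come from edges that joined $v$ to another external vertex, and they lie in $\sC_v$.

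So $\id-\pa s-s\pa$ takes values in $\sC_v$. The identity is thus homotopic to a chain map that factors through an acyclic complex.
\end{proof}

\section{Counting graphs}\label{app:count}

Here we prove Proposition \ref{prop:count}. We use two elementary facts. There are at most $4^v$ rooted plane trees with $v$ vertices. The number of multisets of size $j$ in a set of size $N$ is at most $(N+j)^j/j!$. In particular, the number of ways to choose a multiset of $j$ pairs among $v$ vertices is at most
\begin{equation}\label{pairs}
\frac{(v+j)^{2j}}{j!}\le j!\,e^{2(v+j)}\le j^je^{2(v+j)}.
\end{equation}
We write $e^{O(g)}$ for factors bounded by the $g$-th power of an absolute constant.

\subsection{Fragmented graphs}

Let $\G\in\cG_g$ be $(q,t)$-fragmented. By passing to connected components and adding single edges, we may assume that the sets $X_1,\dots,X_m$ are connected and partition $E$. Let $X_i$ have $v_i$ vertices and loop order $n_i\le q$. Then $\sum_i(v_i+n_i)\le6g$ and $n_0:=g-\sum_i n_i\le g-t$.

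Order and root the pieces as follows. Start a list with $X_1$, and run through the vertices of the listed pieces in order. At each vertex, append all the unlisted pieces that contain it, rooted at that vertex. Since $\G$ is connected, every piece gets listed.

Take the disjoint union of the pieces, and glue the root of each piece other than $X_1$ to the vertex at which it was appended. This gives a connected graph of loop order $g-n_0$. From it, $\G$ is obtained by $n_0$ further identifications of pairs of vertices. So $\G$ is determined by the following choices:
\begin{itemize}
\item the numbers $m$, $v_i$, $n_i$ and a rooted plane spanning tree of each piece, in $e^{O(g)}$ ways;
\item the other $n_i$ edges of each piece, in $e^{O(g)}\prod_i n_i^{n_i}\le e^{O(g)}q^{g-n_0}$ ways by \eqref{pairs};
\item the gluing vertices, which form a weakly increasing sequence of at most $3g$ terms in a list of at most $6g$ vertices, in $e^{O(g)}$ ways;
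\item the final identifications, in $e^{O(g)}g^{n_0}$ ways by \eqref{pairs}.
\end{itemize}
Since $q^{g-n_0}g^{n_0}\le g^g(q/g)^t$, part (i) follows. \qed

\subsection{Graphs with many edges on short cycles}

Put $L=\lfloor\frac14\log^*g\rfloor$, $x_0=\sqrt{\log g}$ and $x_{i+1}=\sqrt{\log x_i}$. Since $\sqrt{\log x}\ge\log\log x$, the number $x_{L+1}$ is at least the $(2L+4)$-fold logarithm of $g$. So it tends to infinity with $g$. For large $g$ we therefore have $x_i\ge24x_{i+1}$ for $0\le i\le L$, and $x_0\ge Lx_1$.

First discard the graphs with at least $g/x_0$ edge-disjoint cycles. They are $(1,g/x_0)$-fragmented, so by part (i) there are at most $(cg)^ge^{-gx_0}$ of them.

Next, for each $1\le i\le L$, discard the remaining graphs that have a set $S$ of at most $g/x_i$ vertices incident with more than $g/(2x_{i+1})$ edges. To count them, let $Y$ be the set of these edges. Each component of $\G-S$ that is a tree sends at least three edges to $S$. Fewer than $g/x_0$ components contain a cycle.

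Extend a maximal forest of $\G-S$ to a spanning tree of $\G$. This tree uses at most $|S|+|Y|/3+g/x_0$ edges of $Y$. So the number $j$ of edges of $Y$ outside the tree satisfies
$$
j\ge\frac{2|Y|}3-\frac{2g}{x_i}\ge\frac g{4x_{i+1}} .
$$
There are $e^{O(g)}$ choices for the tree, $S$ and $j$. Of the $g$ edges outside the tree, $j$ have an end in $S$. The number of ways to choose all $g$ of them is therefore at most
$$
\frac{(3g^2/x_i)^j}{j!}\cdot\frac{(5g^2)^{g-j}}{(g-j)!}\ \le\ e^{O(g)}g^g\,x_i^{-j}\ \le\ e^{O(g)}g^g\,e^{-gx_{i+1}/4}.
$$
Since $x_{L+1}\to\infty$, the total number of discarded graphs is at most $(\eta g)^g$ for large $g$.

Finally, let $\G$ be a graph that was not discarded. Choose a maximal family of edge-disjoint cycles of length $\le L$, and let $S_1$ be their set of vertices. Then $|S_1|\le Lg/x_0\le g/x_1$. Let $S_{i+1}$ consist of $S_i$ and its neighbors. By induction,
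$$
|S_{i+1}|\le\frac g{x_i}+\frac g{2x_{i+1}}\le\frac g{x_{i+1}}\qquad(1\le i<L).
$$
Every cycle of length $\le L$ meets $S_1$, so all its vertices lie in $S_L$. Hence at most $g/(2x_{L+1})$ edges lie on such cycles. This is less than $\beta g$ for large $g$, which proves part (ii). \qed

\end{document}
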